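# A necessary and sufficient condition for quasi-regularity of Dirichlet forms on Wasserstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Wang and Wittmann gave a sufficient condition for a Dirichlet form on the $p$-Wasserstein space over a reflexive Banach space to be quasi-regular. It is a uniform gradient estimate. We replace it by a necessary and sufficient condition, valid over every complete separable metric space, which involves no uniform estimate and is tested on one function at a time. We also find the exact range of exponents in which an $L^{q^*}$ gradient bound with a moment weight implies quasi-regularity for $W_p$, $p>q$. Finally, we show that the Ornstein–Uhlenbeck process on $\mathscr P_2$ is $W_p$-continuous for $p>2$ under an $L^p\log^{p/2}L$ condition on the variance, and that the exponent $p/2$ is optimal for quasi-regularity.

## 1. Introduction

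### 1.1 Setting

Let $(X,d)$ be a complete separable metric space. Fix $o\in X$ and $p\in[1,\infty)$, and put $|x|=d(o,x)$ and $p^*=p/(p-1)$. Write $\mu(\psi)=\int\psi\,d\mu$ and $M_r(\mu)=\mu(|\cdot|^r)^{1/r}$. The space $\mathscr P_p$ of probability measures with $M_p<\infty$ carries the Wasserstein distance $W_p$.

Let $\Lambda$ be a $\sigma$-finite Borel measure on $\mathscr P_p$, and let $(\mathcal E,\mathcal F)$ be a symmetric Dirichlet form on $L^2(\Lambda)$, with norm $\|u\|_{\mathcal F}^2=\mathcal E(u,u)+\Lambda(u^2)$. It need not be local or conservative. Non-symmetric Dirichlet forms in the sense of [MR] are also covered, since their quasi-regularity depends only on their symmetric part.

A *nest* is an increasing sequence of closed sets $E_k$ such that the elements of $\mathcal F$ vanishing a.e. outside some $E_k$ are dense in $\mathcal F$. A function is *quasi-continuous* if its restriction to each set of some nest is continuous. The form is *quasi-regular* if:

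- **(Q1)** there is a nest of compact sets;
- **(Q2)** the elements with a quasi-continuous version are dense in $\mathcal F$;
- **(Q3)** countably many quasi-continuous versions of elements of $\mathcal F$ separate the points of the union of some nest.

Quasi-regularity characterizes the forms that have a properly associated Markov process [MR, Ch. IV].

### 1.2 Previous results

To my knowledge, the best criterion on $\mathscr P_p$ is the following one.

**Theorem (Ren–Wang–Wittmann [RWW, §2.1]).** *Let $X$ be a separable reflexive Banach space, $\Lambda$ a probability measure, and $\mathcal E$ conservative. Assume (Q2), and assume that all $C_b^1$ cylinder functions $f$ belong to $\mathcal F$ and satisfy*
$$\mathcal E(f,f)\le C\sup_{\mu}\|Df(\mu)\|^2_{L^{p^*}(\mu)},\tag{C1}$$
*where $D$ is the intrinsic derivative. Then $\mathcal E$ is quasi-regular.*

Its proof follows the method of Röckner and Schmuland [RS1, RS2], which rests on a uniform energy bound for a family of distance-like functions. Nonlinear base spaces are left open in [RWW]. For the gradient form $\int\|Df\|^2_{L^2(\mu)}d\Lambda$, the theorem is applied there only for $p\le2$.

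The later papers [RRWW] and [GW] use the same criterion, with $p\le2$. An analogue for the extrinsic derivative and the total variation topology, again with a uniform estimate, is proved in [RWW2]. Fleming–Viot forms are treated for the weak topology in [ORS].

### 1.3 The characterization

Fix $\varphi\in L^2(\Lambda)$ with $0<\varphi\le1$, and let $h\in\mathcal F$ be its image under the $1$-resolvent. Then $0<h\le1$ a.e. For a conservative form on a probability space we take $\varphi=h=1$. For Borel sets $A$ put
$$c(A)=\inf\{\|u\|_{\mathcal F}:\ u\in\mathcal F,\ u\ge h\ \ \Lambda\text{-a.e. on }A\}.$$

Let $\mathcal F^{\rm cap}$ be the set of real Borel functions $f$ such that for every $\varepsilon>0$ some $u\in\mathcal F$ satisfies $c(|f-u|>\varepsilon)\le\varepsilon$. This class is defined without reference to the topology. It contains $\mathcal F$, and also every function that agrees a.e. with an element of $\mathcal F$ on each set of a nest.

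For a Lipschitz function $g:X\to[0,\infty)$ put $F_g(\mu)=\mu(g^p)$.

**Theorem 1.** *Let $X$ be any complete separable metric space.*

*(a) The form $\mathcal E$ is quasi-regular on $\mathscr P_p$ if and only if it satisfies (Q2) and*
$$F_g\in\mathcal F^{\rm cap}\quad\text{for every Lipschitz }g\ge0.\tag{T}$$

*(b) The form $\mathcal E$ is quasi-regular on $\mathscr P_p$ if it satisfies (Q2) and*
$$\arctan F_g\in\mathcal F\quad\text{for every Lipschitz }g\ge0.\tag{D}$$

Neither (T) nor (D) requires any uniformity in $g$. Condition (C1) implies (D) by Theorem 2(a) below, and the converse is false (Section 6).

As a special case, take $p=1$, the metric $d\wedge1$, and $\Lambda$ carried by the Dirac masses. Then a Dirichlet form on $X$ itself is quasi-regular if and only if (Q2) holds and $\mathrm{Lip}_b(X)\subset\mathcal F^{\rm cap}$.

### 1.4 The exact range of gradient criteria

Call a class $\mathcal A\subset\mathrm{Lip}_b(X)$ *admissible* if it has two properties:

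- $\theta\circ\psi\in\mathcal A$ whenever $\psi\in\mathcal A$ and $\theta\in C^1(\mathbb R)$;
- every $1$-Lipschitz function is a pointwise limit of a sequence of $1$-Lipschitz members of $\mathcal A$.

Examples are $\mathrm{Lip}_b(X)$, the $C_b^1$ cylinder functions on any separable Banach space, and $\mathbb R+C_c^1$ on any complete connected Riemannian manifold (Section 4.1).

A *cylinder function* on $\mathscr P_p$ is $f(\mu)=\Phi(\mu(\psi_1),\dots,\mu(\psi_n))$ with $\psi_i\in\mathcal A$ and $\Phi\in C^1(\mathbb R^n)$. Let $|Df|(\mu,x)$ be the slope at $x$ of
$$\sum_i\partial_i\Phi(\mu(\psi_1),\dots,\mu(\psi_n))\,\psi_i.$$
Here the slope of $\psi$ is $\limsup_{y\to x}|\psi(y)-\psi(x)|/d(x,y)$, and it is zero at isolated points. In the two smooth examples, $|Df|$ is the norm of the intrinsic derivative.

For $1\le q\le p\le r<\infty$ and $s\ge0$ put
$$|f|_*=\sup_{\mu\in\mathscr P_r}\frac{\|Df\|_{L^{q^*}(\mu)}}{(1+M_r(\mu))^s}.$$
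We say that **$H(q,r,s)$** holds if $\Lambda$ is a probability measure carried by $\mathscr P_r$, and all cylinder functions belong to $\mathcal F$ and satisfy
$$\mathcal E(f,f)^{1/2}\le C\big(\|f\|_\infty+|f|_*\big).$$
Thus (C1) implies $H(p,p,0)$. The estimate in $H(q,r,s)$ holds whenever
$$\mathcal E(f,f)\le\int\|Df\|^2_{L^{q^*}(\mu)}\,d\Lambda\qquad\text{and}\qquad\int(1+M_r)^{2s}\,d\Lambda<\infty.\tag{1}$$

**Theorem 2.** *(a) $H(p,p,0)$ implies (D). Hence the theorem of [RWW] holds over every complete separable metric space, including non-reflexive Banach spaces and complete Riemannian manifolds.*

*Now let $1\le q<p<r<\infty$ and $s\ge 0$, and put $s_*=\dfrac{r(p-q)}{q(r-p)}$.*

*(b) Conditions (Q2) and $H(q,r,s)$ imply quasi-regularity on $\mathscr P_p$, provided that*
$$s>s_*,\qquad\text{or}\qquad s=s_*\ \text{ and }\ (q-1)r\ge q(p-1).\tag{2}$$

*(c) Suppose that (2) fails, and let $X=\mathbb R$ and $\mathcal A=C_b^1(\mathbb R)$. Then there is a conservative Dirichlet form, with the cylinder functions as a core, that satisfies $H(q,r,s)$ and (1) but not (Q1). If $q=2$, it can be taken to be the gradient form $\int\|Df\|^2_{L^2(\mu)}d\Lambda$.*

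For example, take $q=2<p<r$ and $2s=r$. Then the condition $\int\mu(|\cdot|^r)\,d\Lambda<\infty$ guarantees quasi-regularity on $\mathscr P_p$ for the closures of all closable gradient forms exactly when $r\ge2p-2$.

### 1.5 The Ornstein–Uhlenbeck process

Let $X$ be a separable Hilbert space and $\mu_0\in\mathscr P_2$. Let $G$ be a centred non-degenerate Gaussian measure on $L^2(\mu_0;X)$, whose covariance has orthonormal eigenvectors $e_n$ and eigenvalues $\alpha_n^{-1}$. Put
$$\Psi(\phi)=\mu_0\circ\phi^{-1},\qquad N_G=G\circ\Psi^{-1},\qquad\sigma(x)^2=\sum_n\alpha_n^{-1}|e_n(x)|^2.$$
The Ornstein–Uhlenbeck form of [RW, RWW] is the closure of $\int\|Df\|^2_{L^2(\mu)}dN_G$ on $C_b^1(\mathscr P_2)$. This is the class of bounded differentiable functions with bounded, jointly continuous intrinsic derivative. By [RWW], the form has a conservative diffusion on $\mathscr P_2$.

**Theorem 3.** *Let $p>2$. If*
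$$\int\sigma^p\log^{p/2}(e+\sigma)\,d\mu_0<\infty,\tag{3}$$
*then $N_G(\mathscr P_p)=1$ and the Ornstein–Uhlenbeck form is quasi-regular on $\mathscr P_p$. From quasi-every starting point, the diffusion stays in $\mathscr P_p$ and has $W_p$-continuous paths.*

*On the other hand, there is an example with $X=\mathbb R$, $N_G(\mathscr P_p)=1$ and $\int\sigma^p\log^b(e+\sigma)\,d\mu_0<\infty$ for all $b<p/2$, in which the form is not quasi-regular on $\mathscr P_p$.*

**Sources of the methods.** Theorem 1 combines a gliding hump with a Baire category argument. The latter is modelled on the Orlicz–Pettis theorem (see [K]), and reduction to one test function at a time is in the spirit of Mitoma's theorem [Mi]. The use of decreasing sequences of bounded energy comes from [RS1, RS2, RWW].

## 2. Capacity

On open sets, $c^2$ is the usual $h$-weighted capacity. We use two standard facts from [MR].

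- An increasing sequence of closed sets $E_k$ is a nest if and only if $c(E_k^c)\to0$ [MR, Thm. III.2.11].
- If $\tau$ is $1$-Lipschitz and $\tau(0)=0$, then $\|\tau\circ u\|_{\mathcal F}\le\|u\|_{\mathcal F}$. The bounded elements of $\mathcal F$ form an algebra [MR, §I.4].

The space $\mathcal F$ is separable, because $L^2(\Lambda)$ is separable and the resolvent has dense range in $\mathcal F$.

**Lemma 4.**

*(a) The set function $c$ is monotone and countably subadditive. If $A_n\uparrow A$, then $c(A_n)\uparrow c(A)$.*

*(b) For $u\in\mathcal F$ we have $c(|u|\ge\varepsilon)\le\|u\|_{\mathcal F}/\varepsilon$.*

*(c) If $(u_n)$ is bounded in $\mathcal F$ and $u_n\to u$ a.e., then $u\in\mathcal F$ and $\|u\|_{\mathcal F}\le\liminf\|u_n\|_{\mathcal F}$.*

*(d) If $(u_n)$ is bounded in $\mathcal F$ and $u_n\downarrow0$ a.e., there are $v_n\ge u_n$ with $\|v_n\|_{\mathcal F}\to0$. Hence $c(u_n\ge\varepsilon)\to0$ for every $\varepsilon>0$.*

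*Proof.* (a) Monotonicity is clear. If $u_n\ge h$ a.e. on $A_n$, then $\sum|u_n|\ge h$ a.e. on $\bigcup A_n$, which gives subadditivity.

If $A_n\uparrow A$, choose such $u_n$ with $\|u_n\|_{\mathcal F}\le c(A_n)+1/n$. They are bounded, since $c\le\|h\|_{\mathcal F}$. A weak limit point lies in each closed convex set $\{u: u\ge h\text{ a.e. on }A_k\}$. Hence $c(A)\le\lim c(A_n)$.

(b) Use $|u|/\varepsilon$ and $h\le1$.

(c), (d) By the Banach–Saks theorem, every subsequence has a further subsequence whose Cesàro means converge in $\mathcal F$. The limit must be $u$, which proves (c). In (d) the means tend to $0$ in $\mathcal F$, and each mean dominates $u_n$ for all large $n$. ∎

Put $[f]=\inf\{\varepsilon>0:c(|f|>\varepsilon)\le\varepsilon\}$. By (a), this functional is subadditive, and $[f]\le\varepsilon$ is equivalent to $c(|f|>\varepsilon)\le\varepsilon$. By (b), $[u]\le\|u\|_{\mathcal F}^{1/2}$. The class $\mathcal F^{\rm cap}$ is the closure of $\mathcal F$ for $[\,\cdot\,]$, and it is a vector space.

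If $f_n\to f$ pointwise, then $\{|f|>\varepsilon\}\subset\bigcup_k\bigcap_{n\ge k}\{|f_n|>\varepsilon\}$. So (a) gives
$$[f_n]\le\varepsilon\ \text{ for all }n\quad\Longrightarrow\quad[f]\le\varepsilon.\tag{4}$$

Fix a dense sequence $(x_i)$ in $X$, and put
$$\rho_n(x)=\min_{i\le n}d(x,x_i),\qquad T_R(\mu)=\big\|(|\cdot|-R)^+\big\|_{L^p(\mu)}.$$

**Lemma 5.** *Condition (Q1) holds if and only if, for every $\varepsilon>0$,*
$$\lim_{n\to\infty}c\big(\{\mu:\mu(\rho_n>\varepsilon)>\varepsilon\}\big)=0\tag{A}$$
*and*
$$\lim_{R\to\infty}c(T_R>\varepsilon)=0.\tag{B}$$
*If (Q2) holds and the continuous functions in $\mathcal F^{\rm cap}$ separate points, then (Q3) holds.*

*Proof.* A set $K\subset\mathscr P_p$ is relatively compact if and only if it is tight and has uniformly integrable $p$-th moments [AGS, Prop. 7.1.5]. Since $X$ is complete, this means that $\sup_K\mu(\rho_n>\varepsilon)\to0$ for every $\varepsilon$, and that $\sup_KT_R\to0$. So (Q1) implies (A) and (B).

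Conversely, choose $n_k,R_k$ so that the open set
$$U_k=\{\mu:\mu(\rho_{n_k}>1/k)>1/k\}\cup\{T_{R_k}>1/k\}$$
has $c(U_k)\le2^{-k}$. The sets $\bigcap_{k\ge m}U_k^c$ then form a compact nest.

For the last assertion, the Lindelöf property of $\mathscr P_p^2$ minus its diagonal gives a countable separating family of continuous functions $f_i\in\mathcal F^{\rm cap}$. By (Q2), choose quasi-continuous $u_{i,n}\in\mathcal F$ with $[f_i-u_{i,n}]\le2^{-i-n}$. By countable subadditivity there is a single nest $(E_k)$ on whose sets all $u_{i,n}$ are continuous. The sets
$$E_k\cap\bigcap_{i\ge1}\bigcap_{n\ge k}\{|f_i-u_{i,n}|\le2^{-i-n}\}$$
again form a nest. On its union $u_{i,n}\to f_i$ for every $i$, so the $u_{i,n}$ separate its points. ∎

## 3. Proof of Theorem 1

The next lemma supplies the uniformity that is absent from the hypotheses.

**Lemma 6.** *Let $f_j\ge0$ be bounded Borel functions with $\sum_jf_j<\infty$ pointwise. For $S\subset\mathbb N$ put $f_S=\sum_{j\in S}f_j$. Assume that either*

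1. *$f_S\in\mathcal F^{\rm cap}$ for all $S$, or*
2. *$\arctan f_S\in\mathcal F$ for all $S$.*

*Then $c(f_j>\varepsilon)\to0$ for every $\varepsilon>0$.*

*Proof.* Identify the subsets of $\mathbb N$ with the points of the compact space $\{0,1\}^{\mathbb N}$. For each $\mu$, the map $S\mapsto f_S(\mu)$ is continuous.

*Case 1.* Fix $\eta>0$ and a dense sequence $(v_i)$ in $\mathcal F$. The sets $\{S:[f_S-v_i]\le\eta\}$ cover $\{0,1\}^{\mathbb N}$, and they are closed by (4). By Baire's theorem, one of them contains a cylinder $\{S:S\cap[1,k]=S_0\}$. For $j>k$ we get
$$[f_j]=[f_{S_0\cup\{j\}}-f_{S_0}]\le2\eta.$$
Thus $[f_j]\to0$.

*Case 2.* The sets $\{S:\|\arctan f_S\|_{\mathcal F}\le i\}$, $i\in\mathbb N$, cover $\{0,1\}^{\mathbb N}$, and they are closed by Lemma 4(c). One of them contains a cylinder as above. Hence the functions
$$w_n=\arctan\Big(f_{S_0}+\sum_{j\ge n}f_j\Big)-\arctan f_{S_0},\qquad n>k,$$
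are bounded in $\mathcal F$. They decrease to $0$.

Since $S_0$ is finite, $f_{S_0}$ is bounded by some constant $B$. On $\{f_n>\varepsilon\}$ we therefore have $w_n\ge\arctan(B+\varepsilon)-\arctan B>0$. Now apply Lemma 4(d). ∎

### Sufficiency of (T) and of (D)

Assume (Q2) and one of (T), (D).

Suppose that $g_j\ge0$ are bounded functions with a common Lipschitz constant, and that the sets $\{g_j>0\}$ are pairwise disjoint. For each $S\subset\mathbb N$, the function $g_S=\sup_{j\in S}g_j$ is finite and Lipschitz, with the convention $g_\emptyset=0$. Moreover $F_{g_S}=\sum_{j\in S}F_{g_j}$. Lemma 6 gives
$$c(F_{g_j}>\varepsilon)\to0\quad\text{for every }\varepsilon>0.\tag{5}$$

*Proof of (A).* The sets in (A) decrease with $n$. So if (A) fails, there are $\varepsilon,\delta>0$ with $c(\{\mu:\mu(\rho_n>\varepsilon)>\varepsilon\})>\delta$ for all $n$.

As $m\to\infty$, the sets $\{\rho_n>\varepsilon,\ \rho_m<\varepsilon/4\}$ increase to $\{\rho_n>\varepsilon\}$. By Lemma 4(a), we can choose $n_1<n_2<\cdots$ such that
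$$A_j=\{\rho_{n_j}>\varepsilon,\ \rho_{n_{j+1}}<\varepsilon/4\}\quad\text{satisfies}\quad c(\{\mu:\mu(A_j)>\varepsilon\})>\delta.$$
For $i<j$, the $1$-Lipschitz function $\rho_{n_j}$ is less than $\varepsilon/4$ on $A_i$ and greater than $\varepsilon$ on $A_j$. Hence $d(A_i,A_j)\ge3\varepsilon/4$.

So (5) applies to $g_j=(1-4d(\cdot,A_j)/\varepsilon)^+$. This contradicts $F_{g_j}(\mu)\ge\mu(A_j)$.

*Proof of (B).* If (B) fails, there are $\varepsilon,\delta>0$ with $c(T_R>\varepsilon)>\delta$ for all $R$. By Lemma 4(a), we can choose $0<a_j<b_j$ inductively, with $a_{j+1}=4b_j$, such that
$$c\Big(\Big\{\mu:\int_{a_j<|x|\le b_j}|x|^p\,d\mu>\varepsilon^p\Big\}\Big)>\delta.$$
Put $g_j(x)=\big(\min\{2|x|-a_j,\ 2b_j-|x|\}\big)^+$. These functions are bounded and $2$-Lipschitz, and they vanish outside the disjoint annuli $\{a_j/2<|x|<2b_j\}$. Also $g_j(x)\ge|x|$ for $a_j<|x|\le b_j$. This contradicts (5).

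Lemma 5 now gives (Q1). The functions $F_g$ are continuous on $\mathscr P_p$ and separate points, and the same is true of $\arctan F_g$. So Lemma 5 also gives (Q3).

### Necessity of (T)

Let $\mathcal E$ be quasi-regular. We show that every continuous function $f$ belongs to $\mathcal F^{\rm cap}$.

First, $1\in\mathcal F^{\rm cap}$. Indeed, Lemma 4(d) applied to $u_n=h\wedge\frac1n$ gives $c(h<1/n)\le\|v_n\|_{\mathcal F}\to0$, and $nu_n=1$ outside $\{h<1/n\}$.

Let $(w_i)$ be as in (Q3), and fix $\varepsilon>0$. By (Q1), (Q3) and countable subadditivity, there is a compact set $K$ with $c(K^c)\le\varepsilon$ on which the $w_i$ are continuous and separate points. By the Stone–Weierstrass theorem, some polynomial $P$ in finitely many $\arctan w_i$ satisfies $|f-P|\le\varepsilon$ on $K$.

Then $P\in\mathbb R+\mathcal F\subset\mathcal F^{\rm cap}$ and $[f-P]\le\varepsilon$. Hence $f\in\mathcal F^{\rm cap}$. ∎

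## 4. Proof of Theorem 2

From now on, $\chi\in C^1(\mathbb R)$ is a fixed function with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$.

### 4.1 Preliminaries

*The examples are admissible.* For $\mathrm{Lip}_b(X)$, truncate. In the other two cases, separability reduces the claim to approximating a $1$-Lipschitz function $g$ on a finite set $\{y_1,\dots,y_n\}$ by $1$-Lipschitz members of $\mathcal A$.

On a Banach space we argue as in [RWW]. Choose functionals $\ell_{ij}$ of norm at most $1$ with $\ell_{ij}(y_j-y_i)=\|y_j-y_i\|$. The function
$$\min_i\max_j\big(g(y_i)+\ell_{ij}(x-y_i)\big)$$
equals $g$ at each $y_k$. It is a function of the vector $(\ell_{ij}(x))$ that is $1$-Lipschitz for the maximum norm. Truncate and mollify that function.

On a complete manifold, truncate $g$ between $\pm(L-|x|)^+$ with $L$ large. The result is $1$-Lipschitz and has compact support. Approximate it uniformly by compactly supported smooth $(1+\eta)$-Lipschitz functions [GrW], and divide by $1+\eta$.

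*Approximation.* If $g$ is $L$-Lipschitz, there are $L$-Lipschitz $g_k\in\mathcal A$ with $g_k\to g$ pointwise and $g_k(o)=g(o)$. For continuous $\theta$ with $|\theta(t)|\le C(1+|t|^p)$, dominated convergence gives $\mu(\theta\circ g_k)\to\mu(\theta\circ g)$ on $\mathscr P_p$. For $g=|\cdot|$ we call the approximants $d_k$. They satisfy $|d_k(x)|\le|x|$.

*Maxima.* Assume $H(q,r,s)$. If $f_1,\dots,f_n$ are cylinder functions with $\|f_i\|_\infty\le L$ and $|f_i|_*\le L$, then
$$\|\max_if_i\|_{\mathcal F}\le(2C+1)L.\tag{6}$$
To see this, consider $\lambda^{-1}\log(n^{-1}\sum_i e^{\lambda z_i})$. It lies between $\min z_i$ and $\max z_i$, and its gradient is a probability vector. Its composition with $(f_1,\dots,f_n)$ therefore satisfies the same two bounds as the $f_i$. Let $\lambda\to\infty$ and use Lemma 4(c). By the same lemma, the bound (6) passes to pointwise limits.

### 4.2 Part (a)

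Let $g\ge0$ be $L$-Lipschitz, and put $\theta(t)=(t^2+\eta^2)^{p/2}$. Then $|\theta'|\le p\,\theta^{1/p^*}$. With $y=\mu(\theta\circ g_k)$, the cylinder function $f=\arctan y$ satisfies
$$\|Df\|_{L^{p^*}(\mu)}\le pL\,\frac{y^{1/p^*}}{1+y^2}\le pL.$$
These functions are therefore bounded in $\mathcal F$. Letting $k\to\infty$ and then $\eta\to0$ gives $\arctan F_g\in\mathcal F$. ∎

### 4.3 Part (b)

**Step 1: (Q2) and any condition $H(q,r,s)$ imply (A) and (Q3).**

Put $u_n(\mu)=\mu(\chi(2\rho_n/\varepsilon))$. Each $u_n$ is a pointwise limit of cylinder functions with $0\le f\le1$ and $|Df|\le4/\varepsilon$. So $(u_n)$ is bounded in $\mathcal F$. It decreases to $0$, and $u_n(\mu)\ge\mu(\rho_n>\varepsilon)$. Lemma 4(d) gives (A).

The cylinder functions are continuous and separate points, so Lemma 5 gives (Q3). It remains to prove (B).

**Step 2: (B) when $s>s_*$.**

Note that $s_*=(p/q-1)/(1-p/r)$. Choose $\eta\in(0,r-p)$ so small that
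$$\frac{p+\eta}q-1\le s\Big(1-\frac{p+\eta}r\Big).$$
Put $m_j=2^{-j(p+\eta)}$ and
$$u_j(\mu)=\chi\Big(m_j^{-1}\int\chi(2^{-j}|x|)^q\,d\mu\Big).$$
Let $f$ be the cylinder function obtained by replacing $|x|$ with $d_k(x)$, and let $y=\mu(\chi(2^{-j}d_k)^q)$.

The derivative of $f$ vanishes unless $m_j\le y\le2m_j$. In that case
$$\|Df\|_{L^{q^*}(\mu)}\le4q\,2^{-j}m_j^{-1}y^{1/q^*}\le8q\,2^{-j}m_j^{-1/q}.$$
In that case we also have $\mu(|x|>2^j)\ge m_j$, so $M_r(\mu)\ge2^jm_j^{1/r}$. The choice of $\eta$ now gives $|f|_*\le8q$.

By (6), the functions $U_J=\sup_{j\ge J}u_j$ are bounded in $\mathcal F$. They decrease to $0$ on $\mathscr P_r$, because $\mu(|x|>2^j)\le M_r(\mu)^r2^{-jr}\le m_j$ for large $j$. Hence $c(U_J\ge1)\to0$.

If $U_J(\mu)<1$, then $\mu(|x|>2^{j+1})\le2m_j$ for all $j\ge J$. Therefore
$$T_{2^{J+1}}(\mu)^p\le\sum_{j\ge J}2^{(j+2)p}\,2m_j\le C'2^{-J\eta}.$$
This proves (B).

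**Step 3: (B) when $s=s_*$ and $(q-1)r\ge q(p-1)$.**

Here $q>1$, and $a=q^*(p-1)$ satisfies $p<a\le r$. Define $\lambda\in(0,1]$ by $1/a=(1-\lambda)/p+\lambda/r$. Then
$$\lambda(p-1)=\frac{1/q-1/p}{1/p-1/r}=s_*.$$
Put $u_R=\chi(2T_R^p/\varepsilon^p)$. It is the pointwise limit of the cylinder functions $f=\chi(2\mu(b^p)/\varepsilon^p)$, where $b=(d_k-R)^+$.

The derivative of $f$ vanishes unless $\|b\|_{L^p(\mu)}\le\varepsilon$. In that case Hölder's inequality gives
$$\|Df\|_{L^{q^*}(\mu)}\le4p\,\varepsilon^{-p}\|b\|_{L^a(\mu)}^{p-1}\le4p\,\varepsilon^{-p+(1-\lambda)(p-1)}M_r(\mu)^{s_*}.$$
So $(u_R)_{R\in\mathbb N}$ is bounded in $\mathcal F$. It decreases to $0$, and $u_R=1$ on $\{T_R>\varepsilon\}$. Lemma 4(d) gives (B). ∎

### 4.4 Part (c)

**Step 1: short paths along which the $p$-th moment escapes.**

Let $I=(0,1)$ with Lebesgue measure. Define the *cost* of a segment $[\phi,\phi']$ in $L^\infty(I)$ as
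$$\big(1+\max\{\|\phi\|_r,\|\phi'\|_r\}\big)^s\,\|\phi'-\phi\|_q.$$
We claim that for each $n$ there is a polygonal path of total cost at most $2^{-n}$ from $0$ to a function $\phi^n\ge0$ with $\|\phi^n\|_p=1$ and $|\{\phi^n\ne0\}|\le1/n$.

Take $N\in\mathbb N$ and $R\ge n$ with $R^{r-p}\ge N$. Put $R_i=2^iR$, and choose disjoint intervals $I_1,\dots,I_N\subset I$ of lengths $R_i^{-p}/N$. The vertices of the path are $\zeta_i=\sum_{k\le i}R_k1_{I_k}$ for $0\le i\le N$. The endpoint $\zeta_N$ has the required norm and support. For $i\ge1$,
$$1+\|\zeta_i\|_r\le CN^{-1/r}R_i^{1-p/r},\qquad\|\zeta_i-\zeta_{i-1}\|_q=N^{-1/q}R_i^{1-p/q},$$
where $C$ depends only on $p$ and $r$. The total cost is thus at most
$$C^sN^{-s/r-1/q}\sum_{i=1}^NR_i^{(s-s_*)(1-p/r)}.$$

If $s<s_*$, take $N=1$ and $R$ large. Otherwise $s=s_*$ and $(q-1)r<q(p-1)$. Then
$$\frac{s_*}r+\frac1q=\frac{r-q}{q(r-p)}>1,$$
and we take $N$ large. This proves the claim.

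Traverse these paths forwards and backwards, one after another. Spend on each segment a time proportional to its cost, with total time $1$. This gives a piecewise affine curve $(\phi_t)_{0\le t<1}$ through every $\phi^n$. Its speed $v(t)=\|\dot\phi_t\|_q$ is locally bounded away from $0$ on $[0,1)$ and satisfies
$$v(t)(1+\|\phi_t\|_r)^s\le C.\tag{7}$$

**Step 2: the form.**

Let $\gamma$ be Wiener measure on $C[0,1]$. Let $\mu_{t,\omega}$ be the law of $\phi_t+\omega$ under Lebesgue measure on $I$. Put $Z=\int_0^1v^2dt$, and let $\Lambda$ be the image of $Z^{-1}v(t)^2dt\,\gamma(d\omega)$ under $(t,\omega)\mapsto\mu_{t,\omega}$.

We have $1+M_r(\mu_{t,\omega})\le(1+\|\phi_t\|_r)(1+\|\omega\|_\infty)$. So $\Lambda(\mathscr P_r)=1$, and (7) gives the moment condition in (1).

On cylinder functions define
$$\mathcal E^0(f,f)=Z^{-1}\iint|\partial_tf(\mu_{t,\omega})|^2\,dt\,\gamma(d\omega).$$
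The chain rule and Hölder's inequality give $|\partial_tf(\mu_{t,\omega})|\le v(t)\|Df\|_{L^{q^*}(\mu_{t,\omega})}$. This yields the energy bound in (1). Since $v$ is locally bounded below, convergence in $L^2(v^2dt\,d\gamma)$ implies distributional convergence of $t$-derivatives. Hence $\mathcal E^0$ is well defined and closable in $L^2(\Lambda)$.

If $q=2$, we use instead the larger form $\mathcal E^1(f,f)=\int\|Df\|^2_{L^2(\mu)}d\Lambda$. It is also closable. Indeed, $\|Df\|_{L^2(\mu_{t,\omega})}$ is the norm of the $L^2(I)$-gradient of $\omega\mapsto f(\mu_{t,\omega})$. Suppose that $f_n\to0$ in $L^2(\Lambda)$ and that these gradients converge in $L^2(v^2dt\,d\gamma)$. Along a subsequence, both convergences hold in $L^2(\gamma)$ for a.e. $t$. The gradient of a non-degenerate Gaussian measure is closable [AR], so the limit of the gradients is zero.

In both cases the chain rule shows that the closure is a conservative Dirichlet form. It satisfies (Q2), (1) and $H(q,r,s)$.

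**Step 3: (B) fails.**

Since $v$ is bounded below on $[0,\frac12]$, every locally absolutely continuous function $w$ on $[0,1)$ satisfies $\sup w^2\le C\int_0^1(v^2w^2+\dot w^2)\,dt$. Apply this to cylinder functions and pass to the closure by Fatou's lemma. We obtain
$$\int\operatorname*{ess\,sup}_t u(\mu_{t,\omega})^2\,\gamma(d\omega)\le C\|u\|_{\mathcal F}^2,\qquad u\in\mathcal F.\tag{8}$$

Fix $R$ and $\omega$. At a time $t$ with $\phi_t=\phi^n$ we have
$$T_R(\mu_{t,\omega})\ge1-(R+\|\omega\|_\infty)\,n^{-1/p}.$$
Taking $n$ large and using continuity, we find an interval of times on which $T_R(\mu_{t,\omega})>\frac12$.

So if $u\ge1$ a.e. on $\{T_R>\frac12\}$, the left side of (8) is at least $1$. Hence $c(T_R>\frac12)\ge C^{-1/2}$ for all $R$. By Lemma 5, (Q1) fails. ∎

## 5. Proof of Theorem 3

### 5.1 Sufficiency of (3)

Take $o=0$. Realize $G$ as the law of $\xi=\sum\alpha_n^{-1/2}Z_ne_n$, with independent standard normal variables $Z_n$. For $\mu_0$-a.e. $x$, the vector $\xi(x)$ is centred Gaussian with $\mathbb E|\xi(x)|^2=\sigma(x)^2$. Diagonalizing its covariance and using Minkowski's inequality gives
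$$(\mathbb E|\xi(x)|^m)^{1/m}\le\sqrt m\,\sigma(x),\qquad m\ge2.\tag{9}$$

In particular, $N_G(\mathscr P_p)=1$ whenever $\sigma\in L^p(\mu_0)$. We may then regard the form as a form on $\mathscr P_p$. It satisfies (Q2) and $H(2,p,0)$. By Step 1 of Section 4.3, only (B) needs proof.

For $k\ge1$ put $R_k=\exp(2^k)$, so that $R_{k+1}=R_k^2$. Define
$$\theta_k(t)=|t|^p\,\chi(2t/R_k)\big(1-\chi(t/R_{k+1})\big),\qquad f_k(\mu)=\mu(\theta_k(|\cdot|)).$$
Then $\theta_k(t)=t^p$ on $[R_k,R_{k+1}]$ and $|\theta_k'|\le CR_{k+1}^{p-1}$. For $t\ge0$ we also have
$$\theta_k(t)^{1/p}\le\min\{t,\ 2t^2/R_k,\ 2R_{k+1}\}.$$

Let $a_k$ be the norm of $f_k$ in $L^{2^k}(N_G)$, and put $\tau=e+\sigma$. Minkowski's integral inequality and (9) give
$$a_k\le C\int\min\big\{2^{k/2}\tau,\ 2^k\tau^2/R_k,\ R_{k+1}\big\}^p\,d\mu_0,$$
with $C$ depending only on $p$. For fixed $\tau$, we sum the integrand over $k$ in three ranges.

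- If $R_{k+1}\le\tau$, use the third term. These $k$ contribute at most $2\tau^p$.
- If $R_k\ge\tau^2$, use the second term, which is at most $2^kR_k^{-1/2}\tau$. These $k$ contribute at most $C\tau^p$.
- Otherwise $\frac12\log\tau<2^k<2\log\tau$. There are at most two such $k$. By the first term, each contributes at most $\tau^p(2\log\tau)^{p/2}$.

Thus (3) implies $\sum a_k<\infty$.

Put $t_k=e^{8p}a_k+R_k^{-1}$. Then $\sum t_k<\infty$, and Markov's inequality gives $N_G(f_k\ge t_k)\le R_k^{-8p}$. The function $u_k=\chi(f_k/t_k)$ belongs to $C_b^1(\mathscr P_2)$. It vanishes, together with its derivative, where $f_k<t_k$. Hence
$$c(f_k\ge2t_k)^2\le\|u_k\|_{\mathcal F}^2\le\big(1+CR_{k+1}^{2p-2}R_k^2\big)R_k^{-8p}\le CR_k^{-2}.$$
We have $T_{R_J}^p\le\sum_{k\ge J}f_k$. So once $2\sum_{k\ge J}t_k\le\varepsilon^p$,
$$c(T_{R_J}>\varepsilon)\le\sum_{k\ge J}c(f_k\ge2t_k)\le C\sum_{k\ge J}R_k^{-1}.$$
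This proves (B), and hence quasi-regularity on $\mathscr P_p$.

A nest of $W_p$-compact sets $K_n$ is also a nest for the form on $\mathscr P_2$. From quasi-every starting point, the exit times of the conservative diffusion from the $K_n$ tend to infinity almost surely [MR, Prop. IV.5.30]. On each $K_n$ the $W_p$ and $W_2$ topologies coincide. So the paths lie in $\mathscr P_p$ and are $W_p$-continuous.

### 5.2 Optimality

Let $X=\mathbb R$, and let $\mu_0$ be Lebesgue measure on $(0,1)$. Put
$$\lambda_n=2^{n+2},\qquad\sigma_n=\exp\frac{\lambda_n^2}{p-2},\qquad m_n=\Big(\frac2{\lambda_n\sigma_n}\Big)^p.$$
Choose consecutive disjoint intervals $I_n\subset(0,1)$ of lengths $m_n$. Give the unit vector $m_n^{-1/2}1_{I_n}$ the variance $m_n\sigma_n^2$. Complete these vectors to an orthonormal basis by bounded Haar-type functions $e_k'$, and give $e_k'$ the variance $2^{-k}\|e_k'\|_\infty^{-2}$.

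The variances are positive and summable, so they define a non-degenerate Gaussian measure $G$. It has $\sigma\le1+\sum\sigma_n1_{I_n}$. For $0\le b<p/2$,
$$\int\sigma^p\log^b(e+\sigma)\,d\mu_0\le C+C\sum_n\lambda_n^{2b-p}<\infty.$$
In particular, $N_G(\mathscr P_p)=1$.

The coordinate $z_n(\phi)=(m_n\sigma_n)^{-1}\int_{I_n}\phi$ is standard normal and independent of the other coordinates. Jensen's inequality on $I_n$ gives
$$T_R(\Psi(\phi))\ge m_n^{1/p}(\sigma_nz_n-R)=2z_n/\lambda_n-Rm_n^{1/p}.$$
Given $R$, fix $n$ with $Rm_n^{1/p}\le1$. Then $z_n>\lambda_n$ implies $T_R(\Psi(\phi))>1$.

Let $u\in\mathcal F$ satisfy $u\ge1$ a.e. on $\{T_R>1\}$, and put $U=u\circ\Psi$. By the chain rule and passage to the closure, $U$ is locally absolutely continuous in $z_n$ for almost all values of the other coordinates, and
$$\int|\partial_{z_n}U|^2\,dG\le m_n\sigma_n^2\,\mathcal E(u,u).$$

Suppose that $w$ is locally absolutely continuous and $w\ge1$ a.e. on $(\lambda,\infty)$, where $\lambda\ge1$. Then $1\le|w(z)|+\int_0^\lambda|w'|$ for $z\in[0,1]$. With $\gamma_1$ the standard normal law, Cauchy–Schwarz gives
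$$1\le C\int w^2\,d\gamma_1+C\lambda e^{\lambda^2/2}\int(w')^2\,d\gamma_1,$$
where $C$ is an absolute constant.

Apply this to $U$ in the variable $z_n$, and integrate over the other coordinates. Since
$$\lambda_ne^{\lambda_n^2/2}m_n\sigma_n^2=(2/\lambda_n)^p\lambda_ne^{-\lambda_n^2/2}\le1,$$
we obtain $1\le C\|u\|_{\mathcal F}^2$. Thus $c(T_R>1)\ge C^{-1/2}$ for every $R$. By Lemma 5, (Q1) fails on $\mathscr P_p$. ∎

## 6. Comparison with (C1)

**The new results cover forms that violate (C1).** Let $X=\mathbb R$ and $p>1$. Suppose that $\mathcal E(f,f)=\int\Gamma(f)\,d\Lambda$, where the square field $\Gamma$ obeys the chain rule. For $\psi\in C_b^2(\mathbb R)$ and $\varepsilon>0$ put
$$\hat\psi(\mu)=\mu(\psi),\qquad w(\mu)=\big(\varepsilon+\mu(|\psi'|^{p^*})\big)^{-1/p^*}.$$
The cylinder functions $L^{-1}w\sin(L\hat\psi)$ and $L^{-1}w\cos(L\hat\psi)$ have $\sup_\mu\|Df\|_{L^{p^*}(\mu)}\le1+O(1/L)$. Their square fields add up to $w^2\Gamma(\hat\psi)+L^{-2}\Gamma(w)$. Letting $L\to\infty$, we see that (C1) forces
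$$\int w^2\,\Gamma(\hat\psi)\,d\Lambda\le2C\qquad\text{for all }\psi\text{ and }\varepsilon.\tag{10}$$

1. Consider the Neumann form on the segment $\mu_t=(1-t)\delta_0+t\delta_1$, with $\Lambda=dt$ and $\mathcal F=H^1(0,1)$. It satisfies (Q2) and (D), since each $F_g$ is affine in $t$. It violates (10) when $\psi(0)\ne\psi(1)$ and $\psi'(0)=\psi'(1)=0$. So (D) is strictly weaker than (C1) for every $p>1$.

2. Consider a gradient form with $p>2$. Choose $\psi$ with $\psi'\neq0$ exactly on $\{|x|>R\}$, and let $\varepsilon\to0$. Hölder's inequality and (10) give
$$\int_{\{\mu(|x|>R)>0\}}\mu(|x|>R)^{1-2/p^*}\,d\Lambda\le2C.$$
The exponent is negative. Letting $R\to\infty$ shows that (C1) fails whenever $\Lambda$ charges the measures with unbounded support. Theorems 2(b) and 3 have no such restriction.

**No countable family of test functions suffices in Theorem 1.** Let $g_1,g_2,\dots\ge0$ be Lipschitz functions on $\mathbb R$. The measures $(1-k^{-p})\delta_0+k^{-p}\delta_k$ have no accumulation point in $\mathscr P_p$, and each $F_{g_n}$ is bounded on them. Choose a subsequence $(\nu_k)$ with $|F_{g_n}(\nu_{k+1})-F_{g_n}(\nu_k)|\le2^{-k}$ for $k\ge n$. Put
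$$\Lambda=\sum_k2^{-k}\delta_{\nu_k},\qquad\mathcal E(u,u)=\sum_k2^k\big(u(\nu_{k+1})-u(\nu_k)\big)^2,$$
with the maximal domain. Then every $F_{g_n}$ belongs to $\mathcal F$, and (Q2) holds by Tietze's theorem. However, $\sup_k|u(\nu_k)|\le C\|u\|_{\mathcal F}$, and every compact set misses some $\nu_k$. So (Q1) fails.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.

[AR] S. Albeverio, M. Röckner, Classical Dirichlet forms on topological vector spaces: closability and a Cameron–Martin formula, *J. Funct. Anal.* 88 (1990).

[GrW] R. E. Greene, H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, *Ann. Sci. École Norm. Sup.* 12 (1979).

[GW] M. Grothaus, S. Wittmann, The Ornstein–Uhlenbeck process on $\mathscr P_2$ with a volatility operator, arXiv:2606.14917.

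[K] N. J. Kalton, Subseries convergence in topological groups and vector spaces, *Israel J. Math.* 10 (1971).

[Mi] I. Mitoma, Tightness of probabilities on $C([0,1];\mathscr S')$ and $D([0,1];\mathscr S')$, *Ann. Probab.* 11 (1983).

[MR] Z.-M. Ma, M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.

[ORS] L. Overbeck, M. Röckner, B. Schmuland, An analytic approach to Fleming–Viot processes with interactive selection, *Ann. Probab.* 23 (1995).

[RRWW] P. Ren, M. Röckner, F.-Y. Wang, S. Wittmann, Stochastic intrinsic gradient flows on the Wasserstein space, arXiv:2506.12755.

[RS1] M. Röckner, B. Schmuland, Tightness of general $C_{1,p}$ capacities on Banach space, *J. Funct. Anal.* 108 (1992).

[RS2] M. Röckner, B. Schmuland, Quasi-regular Dirichlet forms: examples and counterexamples, *Canad. J. Math.* 47 (1995).

[RW] P. Ren, F.-Y. Wang, Ornstein–Uhlenbeck type processes on Wasserstein space, arXiv:2206.05479.

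[RWW] P. Ren, F.-Y. Wang, S. Wittmann, Diffusion processes on $p$-Wasserstein space over Banach space, arXiv:2402.15130.

[RWW2] P. Ren, F.-Y. Wang, S. Wittmann, Markov processes and stochastic extrinsic derivative flows on the space of absolutely continuous measures, arXiv:2408.15687.
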